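\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Contact law for fractional Brownian motion at a reflecting wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional Brownian motion piles up at a reflecting wall when it is superdiffusive and avoids the wall when it is subdiffusive. We determine this singularity, including its amplitude, for smooth containers in any dimension and under any bounded force. For every anomalous diffusion exponent $0<\alpha<2$, we prove that the probability density at distance $r$ from a boundary point is asymptotic to $A_\alpha\,\Pi\,r^{2/\alpha-2}$. Here $\Pi$ is the mean pressure at that point, which we show to be continuous and strictly positive, and $A_\alpha$ depends on $\alpha$ alone. The law holds at every positive time and in steady states. It establishes the exponent seen in simulations of intervals, disks and rings, and it extends the contact theorem of equilibrium fluids to a process with long memory.
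\end{abstract}

\maketitle

\paragraph*{Introduction.}

In many complex media the mean-square displacement of a particle grows as $t^\alpha$ with $\alpha\ne1$ \cite{MJCB}. When the cause is a slowly decaying correlation between steps, the standard model is fractional Brownian motion (FBM) \cite{MVN}, the self-similar Gaussian process with stationary increments and Hurst index $H=\alpha/2$. Its law in free space is explicit. Walls are much harder to treat, because the future of the particle depends on its whole history.

Wada and Vojta \cite{WV} simulated FBM on a half-line with a reflecting wall. They found a singular probability density, $P\sim r^\kappa$ at distance $r$ from the wall, and conjectured
\begin{equation}
\kappa=2/\alpha-2 .
\end{equation}
Later simulations and scaling arguments gave the same exponent for biased motion \cite{WWV}. Accumulation and depletion were also observed between two walls \cite{GPVM}, and the exponent was measured in the steady states of intervals and of curved containers \cite{VHS}. Reference \cite{VHS} points out that it is not evident why curvature should be irrelevant for a particle that remembers the entire container.

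The sharp rigorous results concern the force-free half-line, where the position is distributed as the maximum of free FBM. Molchan \cite{Molchan} found the exponent of the lower tail of this maximum, and Aurzada \cite{Aurzada} narrowed the uncertainty to logarithms. M\"onch \cite{Moench} obtained exact asymptotics for $\alpha<1$, and Hashorva and Novikov \cite{HN} obtained them for all $\alpha$, with an error term. Existence of a density is also known in one dimension with a drift, for $\alpha\ge1$ \cite{RTT}. These results do not give the singularity in a curved container, in a steady state, or under a force.

Here we prove the singularity in all these situations and identify its amplitude as a universal multiple of the local pressure. The main step shows that the history of the particle changes the probability of being near the wall only by an overall factor, and that the same factor multiplies the force on the wall. Below we define the model and state the theorem, prove it for flat and then for curved walls, and discuss some consequences.

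\paragraph*{Reflected FBM.}

Let $B$ have $d$ independent FBM components, defined for all real times, with $\langle(B^i_t-B^i_s)^2\rangle=|t-s|^\alpha$. Let $\cF_s$ be generated by the increments before time $s$ and by any randomness independent of $B$. For $u\ge s$ one has \cite{MVN}
\begin{equation}
B_u-B_s=m_s(u)+N_s(u),\qquad N_s(u)=c\int_s^u(u-v)^{H-1/2}\,dw_v . \label{mvn}
\end{equation}
Here $w$ is a Brownian motion for this filtration. The memory term $m_s$ is $\cF_s$-measurable, continuous, and smooth for $u>s$.

The container $D\subset\R^d$ is open and connected, with nonempty $C^2$ boundary and inward normal $n$. We assume that every boundary point is touched by an interior and an exterior ball of a fixed radius. Half-lines, intervals, balls and rings are examples. Reflected FBM is any continuous adapted process in $\overline D$ with
\begin{equation}
X_t=X_0+B_t+\int_0^t f_u\,du+\int_0^t n(X_u)\,dL_u . \label{sde}
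\end{equation}
The accumulated push $L$ is continuous and nondecreasing, and it grows only while $X\in\partial D$. The force $f$ is progressively measurable with $|f|\le F$, so it may depend on the entire past. Existence for constant $f$ follows from Refs.~\cite{Tanaka,Saisho}.

On the half-line with $f=0$ and $X_0=0$, the solution is $X_t=\max_{0\le s\le t}(B_t-B_s)$. Hence $\Pb(X_t\le x)=\Psi(x/t^H)$ and $\langle L_t\rangle=M_\alpha t^H$, where $\Psi$ is the distribution function of $\max_{[0,1]}B$ and $M_\alpha$ is its mean. This is the scaling limit of the walk $x_t=|x_{t-1}+\xi_t|$ of Ref.~\cite{WV}, with $\xi_t=B_t-B_{t-1}$. Indeed, by induction, that walk differs from $\max_{s=0,\dots,t}(B_t-B_s)$ by at most $\max_{s\le t}|\xi_s|$.

Put $\theta=\kappa+1=1/H-1$. We use Theorem 1.1 of Ref.~\cite{HN}, which states that
\begin{equation}
\Psi(x)=c_\alpha x^{\theta}\big[1+O(x^{\min(1,\theta)})\big]\quad(x\to0),\qquad 0<c_\alpha<\infty, \label{HN}
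\end{equation}
and we define
\begin{equation}
A_\alpha=\frac{\theta\,c_\alpha}{H M_\alpha}.
\end{equation}
For normal diffusion, $c_1=M_1=\sqrt{2/\pi}$ and $A_1=2$. The density at the wall is then the pressure divided by the diffusion constant $1/2$, as in the equilibrium contact theorem \cite{HBL}. The following theorem gives the general relation.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<\alpha<2$, and let $X$ solve Eq.~(\ref{sde}).}

\emph{(i) For $t>0$, $X_t$ has a density $P(z,t)$, which is continuous on $D\times(0,\infty)$.}

\emph{(ii) There is a continuous, strictly positive pressure $\Pi$ on $\partial D\times(0,\infty)$ such that, for continuous compactly supported $\phi$,}
\begin{equation}
\Big\langle\int\phi(X_t,t)\,dL_t\Big\rangle=\iint\phi(y,t)\,\Pi(y,t)\,dS(y)\,dt .
\end{equation}
\emph{Here $dS$ is surface measure, or counting measure if $d=1$.}

\emph{(iii) There is $\eta=\eta(\alpha)>0$ such that, for each $t_0>0$, uniformly in $y\in\partial D$ and $t\ge t_0$,}
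\begin{equation}
P\big(y+rn(y),t\big)=A_\alpha\,r^{2/\alpha-2}\,\big[\Pi(y,t)+O(r^\eta)\big]\qquad(r\to0). \label{contact}
\end{equation}

In the proofs, $C$, $c$ and $\eta$ are positive constants that may change from line to line, and $\eta$ depends only on $\alpha$. There will be a large parameter $R$. We call a quantity \emph{negligible} if it is $O(e^{-(\ln R)^p})$ for every $p$, and an event negligible if its probability is. This notion is unaffected by multiplying by a power of $R$ or by replacing $R$ with a positive power of itself.

Set $\ell=e^{\sqrt{\ln R}}$. Every power of $\ell$ is $R^{o(1)}$, while $e^{-c\ell}$ is negligible. In particular, the event that $B$ oscillates by more than $c\ell\delta^H$ on a given interval of length $\delta$ is negligible. For nonnegative quantities, $U\approx V$ means $|U-V|\le CR^{-\eta}V+\mathcal N$, where $\mathcal N\ge0$ has negligible mean. Standard facts about Gaussian measures can be found in Ref.~\cite{Bogachev}.

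\paragraph*{Separation of scales.}

Let $W$ be a scalar FBM on $\R$, with Cameron--Martin norm $\|\cdot\|$. On a finite subset of $\R\setminus\{0\}$ its covariance matrix $\Sigma$ is nonsingular. For a vector $h$ on that set we write $\|h\|^2=h\cdot\Sigma^{-1}h$. This norm is the smallest Cameron--Martin norm of an extension of $h$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is $\epsilon\in(0,H)$ such that, on every such finite set, multiplication by $\omega(s)=|s|^\epsilon$ satisfies}
\begin{equation}
\big\|\Sigma^{-1/2}\,\omega\Sigma\omega^{-1}\,\Sigma^{-1/2}-1\big\|_{\rm op}\le 1/3 . \label{op}
\end{equation}
\emph{Moreover,}
\begin{equation}
\|h\|^2\le C\sum_{j=0}^2\int\frac{|s^jh^{(j)}(s)|^2}{|s|^{2H+1}}\,ds,\qquad
\|\chi h\|\le C\,\|h\|\max_{j\le2}\sup_s|s^j\chi^{(j)}(s)| . \label{norms}
\end{equation}

\noindent\emph{Proof.} The covariance of $W$ is
\[
\Sigma(s,t)=c\int_0^\infty\xi^{-2H-1}\big[(1-\cos s\xi)(1-\cos t\xi)+\sin s\xi\,\sin t\xi\big]\,d\xi .
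\]
For $0<{\rm Re}\,z<1$, integrating $1-\cos\xi$ and $\sin\xi$ against $\xi^{-z-1}$ gives, respectively,
\[
\Phi_+(z)=-\Gamma(-z)\cos(\pi z/2),\qquad \Phi_-(z)=-\Gamma(-z)\sin(\pi z/2).
\]
For a real vector $a$ put $a_+(\lambda)=\sum_s a_s|s|^{H+i\lambda}$ and $a_-(\lambda)=\sum_s a_s\,{\rm sgn}(s)|s|^{H+i\lambda}$. For $0\le\epsilon<\min(H,1-H)$, Parseval's formula for the Mellin transform yields
\[
a\cdot\omega\Sigma\omega^{-1}b=c\sum_\pm\int \Phi_\pm(H-\epsilon+i\lambda)\,\Phi_\pm(H+\epsilon-i\lambda)\,a_\pm(\lambda)\overline{b_\pm(\lambda)}\,d\lambda .
\]
The functions $\Phi_\pm$ have no zeros or poles in the strip. By Stirling's formula, $\Phi_\pm'/\Phi_\pm=-\ln(1+|{\rm Im}\,z|)+O(1)$ on closed substrips. The logarithms cancel in the logarithmic $\epsilon$-derivative of the product $\Phi_\pm\Phi_\pm$, which is therefore bounded uniformly in $\lambda$. The product thus equals $|\Phi_\pm(H+i\lambda)|^2[1+O(\epsilon)]$. For small $\epsilon$, the Cauchy--Schwarz inequality gives Eq.~(\ref{op}).

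The same formula with $\epsilon=0$ shows that $e^{-Hu}[W(e^u)\pm W(-e^u)]$ are independent stationary processes. Their spectral densities are proportional to $|\Phi_\pm(H+i\lambda)|^2\asymp(1+|\lambda|)^{-2H-1}$. Hence $\|h\|$ is equivalent to the sum of the Sobolev norms of order $H+1/2$ of the two functions $e^{-Hu}h(\pm e^u)$. Since $H+1/2<2$, the first bound in Eq.~(\ref{norms}) follows, and the second follows by interpolating between orders $0$ and $2$. $\square$

\medskip
The next inequality says that changes at well-separated times almost decouple. It is a relative of Lemma 2.3 of Ref.~\cite{HN}, which treats orthant probabilities with similar weights. We need a version that allows prescribed values of $W$ and involves only Cameron--Martin norms. The proof uses a coupling of Langevin dynamics, as in Ref.~\cite{FS}, with weights in the spirit of Ref.~\cite{HS}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $S,T\subset\R\setminus\{0\}$ be finite and disjoint. For $b\in\R^{S\cup T}$, let $Z(b)$ be $\Pb(W_S\le b_S\,|\,W_T=b_T)$ times the density of $W_T$ at $b_T$. Then, for all $b,h,k$,}
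\begin{equation}
\Big|\ln\frac{Z(b+h+k)\,Z(b)}{Z(b+h)\,Z(b+k)}\Big|\le6\,\|\omega h\|\,\|\omega^{-1}k\| . \label{four}
\end{equation}

\noindent\emph{Proof.} Let $V(x)=p\sum_{s\in S}(x_s^+)^2+p\sum_{s\in T}x_s^2$. Up to a factor independent of $b$, $Z(b)$ is the limit as $p\to\infty$ of
\[
Z_p(b)=\int \exp\big[-\tfrac12(x+b)\cdot\Sigma^{-1}(x+b)-V(x)\big]\,dx .
\]
Let $\bar x(b)$ be the mean of $x$ under this weight. Then $\partial_k\ln Z_p(b)=-k\cdot\Sigma^{-1}[b+\bar x(b)]$. Inverting the matrix in Eq.~(\ref{op}) shows that $\Omega=\omega\Sigma^{-1}\omega^{-1}$ satisfies
\[
v\cdot\Omega v\ge\tfrac12\|v\|^2,\qquad |v'\cdot\Omega v|\le\tfrac32\|v'\|\,\|v\| .
\]
The weight is invariant under the dynamics $dx=-[\Sigma^{-1}(x+b)+\nabla V(x)]\,du+\sqrt2\,dw$. Run this dynamics for $b+h$ and for $b$, each from its invariant law and with the same noise. Let $v$ be $\omega$ times the difference of the two solutions. Since $V$ is a sum of convex functions of single coordinates, it contributes a nonpositive term to the derivative of $v\cdot v$. Thus
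\[
\tfrac12\frac{d}{du}(v\cdot v)\le-v\cdot\Omega(v+\omega h)\le-\tfrac14\|v\|^2+\tfrac94\|\omega h\|^2 .
\]
Averaging over the noise and over a long time gives $\|\omega[\bar x(b+h)-\bar x(b)]\|\le3\|\omega h\|$. Consequently
\[
|\partial_k\ln Z_p(b+h)-\partial_k\ln Z_p(b)|\le\tfrac32\|\omega^{-1}k\|\cdot4\|\omega h\| .
\]
Integrate in the direction $k$ and let $p\to\infty$. $\square$

\paragraph*{Flat wall with arbitrary history.}

We now read $W_s$ as the noise accumulated during the last $s$ time units, so that negative $s$ refers to the future. Let $\cF$ be generated by the increments $W_s-W_R$ with $s\ge R$ and by variables independent of $W$. Suppose that the particle was at an $\cF$-measurable position $y_0\ge0$ a time $R$ ago. Its present position, and the push it receives in the next time unit, are
\[
Y=\max\Big\{\max_{[0,R]}W,\ y_0+W_R\Big\},\qquad \Lambda=(Y_--Y)^+,\qquad\text{where } Y_-=\max_{[-1,0]}W .
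\]
Put $q=\Pb(Y\le1\,|\,\cF)$ and $\sigma=\epsilon/8$.

\medskip\noindent\textbf{Proposition 3.} \emph{Uniformly in $y_0$ and in $R^{-\sigma}\le x\le\ell^2$,}
\begin{equation}
\Pb(Y\le x\,|\,\cF)\approx x^\theta q,\qquad \langle\Lambda\,|\,\cF\rangle\approx\frac{\theta}{A_\alpha}\,q . \label{flat}
\end{equation}

\noindent\emph{Proof.} For $x,x'\in[R^{-\sigma},\ell^2]$ define $E(x,x')=\{Y\le x,\ Y_-\le x'\}$. The event $E(x,\ell^2)$ differs negligibly from $\{Y\le x\}$.

\emph{Step 1: opening a gap.} Put $s_0=R^{-2\sigma/H}$ and $R_1=R-R^{1-\sigma}$, and define
\[
K(x,x')=\{W\le x\text{ on }[s_0,R_1],\ W\le x'\text{ on }[-1,-s_0]\},\qquad K_*=\{y_0+W_R\le0\}.
\]
We claim that
\begin{equation}
\Pb(E\,|\,\cF)\approx\Pb(K\cap K_*\,|\,\cF). \label{gap}
\end{equation}
Let $\mu=\ell R^{(1-\sigma)H}$. Let $k$ be a smooth step that equals $0$ for $s\le R/4$ and $\mu$ for $s\ge R/2$. By Eq.~(\ref{norms}), $\|k\|\le C\ell R^{-\sigma H}$.

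If $W\in E$, then $W-k\in K\cap K_*$, because $x\le\mu$. Conversely, outside a negligible event, $|W|\le R^{-\sigma}$ on $[-s_0,s_0]$ and $W\le W_R+\mu$ on $[R_1,R]$. In that case $W\in K\cap K_*$ implies $W-k\in E$.

Since $k$ is constant on $[R,\infty)$, the shift leaves $\cF$ unchanged. For the same reason, the Gaussian variable $\zeta$ with $\langle\zeta W_s\rangle=k(s)$ and variance $\|k\|^2$ is independent of $\cF$. The Cameron--Martin density $\exp(-\zeta-\|k\|^2/2)$ equals $1+O(R^{-\eta})$ when $|\zeta|\le\ell\|k\|$, and the remaining values of $\zeta$ contribute negligibly. This proves Eq.~(\ref{gap}).

\emph{Step 2: concentration of ratios.} Take finite sets $S\subset[-1,-s_0]\cup[s_0,R_1]$ and $T\subset[R,\infty)$. Let $b$ and $b+h$ be the barriers on $S$ that define $K_0=K(1,\ell^2)$ and $K(x,x')$. Extend $h$ by smooth steps so that it vanishes for $s\le-2$, for $|s|\le s_0/2$ and for $s\ge R$. By Eq.~(\ref{norms}),
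\[
\|\omega h\|\le C\ell^2\big(s_0^{\epsilon-H}+R^{\epsilon-H+2\sigma}\big)\le C\ell^2R^{2\sigma}.
\]
Consider the function
\[
\psi(z)=\ln\frac{\Pb(W_S\le b+h\,|\,W_T=z)}{\Pb(W_S\le b\,|\,W_T=z)} .
\]
Given $k\in\R^T$, extend it without increasing its norm, and multiply it by a smooth step $\chi$ that rises from $0$ at $R_1$ to $1$ at $R$. Then $\chi k$ vanishes on $S$, and Eq.~(\ref{norms}) gives $\|\omega^{-1}\chi k\|\le CR^{2\sigma-\epsilon}\|k\|$. The densities of $W_T$ cancel in Eq.~(\ref{four}), so
\[
|\psi(z+k)-\psi(z)|\le C\ell^2R^{-\epsilon/2}\|k\| .
\]
By Gaussian concentration, $\psi(W_T)$ is within $C\ell^3R^{-\epsilon/2}$ of its mean except with probability $2e^{-\ell^2/2}$. This is uniform in $S$ and $T$. Moreover $e^{\langle\psi\rangle}\le CR$, because $\Pb(K_0)\ge1/R$ for large $R$ by Eq.~(\ref{HN}).

Let $S$ and $T$ increase to dense sets. Pass to a subsequence along which the conditional probabilities converge almost surely and $e^{\langle\psi\rangle}$ converges to some $\Theta(x,x')\le CR$. By Fatou's lemma, outside a negligible event,
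\[
\Pb\big(K(x,x')\,|\,W_s,\,s\ge R\big)=\Theta(x,x')\,\Pb\big(K_0\,|\,W_s,\,s\ge R\big)\,[1+O(R^{-\eta})].
\]
The event $K_*$ is determined by $\cF$ and $W_R$. We may therefore multiply by its indicator, average given $\cF$, and use Eq.~(\ref{gap}) on both sides. The result is
\begin{equation}
\Pb\big(E(x,x')\,|\,\cF\big)\approx\Theta(x,x')\,q, \label{ratio}
\end{equation}
where $\Theta$ is nonrandom and does not depend on $y_0$.

\emph{Step 3: the constants.} For $y_0=0$ we have $\langle q\rangle=\Psi(R^{-H})$. Averaging Eq.~(\ref{ratio}) in this case shows that $\Theta$ can be replaced by $\Pb(E(x,x'))/\Psi(R^{-H})$, evaluated at $y_0=0$. Equation (\ref{HN}) then gives $\Theta(x,x')\le C\ell^{2\theta}$ and the first assertion.

For the second, write $\Lambda=\int_0^\infty\mathbf 1\{Y\le x<Y_-\}\,dx$. The range $x>\ell^2$ contributes negligibly to $\langle\Lambda\,|\,\cF\rangle$, and the range $x<R^{-\sigma}$ contributes at most $R^{-\sigma}q$. In between, apply Eq.~(\ref{ratio}) to $E(x,\ell^2)$ and $E(x,x)$. Up to an error of negligible mean,
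\[
\langle\Lambda\,|\,\cF\rangle=[\lambda_R+O(R^{-\eta})]\,q,
\]
with a constant $\lambda_R$ that does not depend on $y_0$. For $y_0=0$ we have $\Lambda=\max_{[-1,R]}W-\max_{[0,R]}W$, whose mean is $M_\alpha[(R+1)^H-R^H]$. Dividing by $\Psi(R^{-H})$ gives $\lambda_R=HM_\alpha/c_\alpha+O(R^{-\eta})$, and $HM_\alpha/c_\alpha=\theta/A_\alpha$. $\square$

\paragraph*{Curved wall.}

Fix $y\in\partial D$ and choose coordinates $z=(z^1,z')$ with $y=0$ and $n(y)=e_1$. In a ball of fixed radius, $D=\{z^1>\varphi(z')\}$ with $\varphi(0)=0$ and $|\nabla\varphi|\le C|z'|$. Given a time $s$, let $\hat X$ be the force-free reflected motion in the half-space $z^1\ge0$, driven by $B$ and started at time $s$ from $((X^1_s)^+,X'_s)$. Let $\hat L$ be its accumulated push.

\medskip\noindent\textbf{Lemma 4.} \emph{There is $\rho_0>0$ with the following property. Suppose that, on $[s,s+\delta]$, the path $B+\int f$ oscillates by at most $\rho\le\rho_0$ and $|X|\le\rho$ at some time. Then, for all $u$ in this interval,}
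\[
|X_u|+(L_u-L_s)\le C\rho,\qquad |X_u-\hat X_u|+|L_u-L_s-\hat L_u|\le C(\rho^2+\delta).
\]

\noindent\emph{Proof.} Consider a subinterval on which $|X|\le\rho_1$, with $\rho_1$ small and fixed, and let $\Delta L$ be the increase of $L$ on it. There $X^1-\varphi(X')$ is the one-dimensional reflection of $B^1+\int f^1-\varphi(X')$ plus a constant. Its push is $\int n^1dL\ge\Delta L/2$. A one-dimensional push never exceeds the oscillation of the driving path, so
\[
\Delta L/2\le\rho+C\rho_1(\rho+\Delta L).
\]
Hence $\Delta L\le C\rho$, and $X$ oscillates by at most $C\rho$. If $\rho_0$ is small enough, $X$ cannot reach distance $\rho_1$ in either time direction, which proves the first bound.

It follows that $|\varphi(X')|\le C\rho^2$ and $\int|n-e_1|\,dL\le C\rho^2$. The second bound holds because one-dimensional reflection is Lipschitz in the supremum norm. $\square$

\medskip
The lemma also shows that $L_{t+1}-L_t$ has moments bounded uniformly in $t$. To see this, cut the interval into pieces on which the driving path oscillates by at most $\rho_0$, and center the coordinates at a contact point whenever there is one. The number of pieces has all moments, by the H\"older continuity of $B$.

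Set $\beta=(1-H)/4$. Both $2-2\beta$ and $(1-\beta)/H$ exceed $1+\beta$. All estimates in the rest of this section are uniform in $y$ and in $t\ge t_0$.

\emph{Density in the interior.} We use a short-time Gaussian approximation, as in Refs.~\cite{FP,LPS}. Fix $\gamma\in(0,1)$, let $a$ be small, and take $R=1/a$. Suppose that $z$ is at distance at least $a^{1-\gamma}$ from the wall. Choose $\delta$ with $\delta^H=a^{1-\min(\beta,\gamma/2)}$, and put $\tilde X=X_{t-\delta}+B_t-B_{t-\delta}$.

Outside a negligible event, if $X_t$ or $\tilde X$ is within $Ca$ of $z$, the particle does not meet the wall during $[t-\delta,t]$. In that case $|X_t-\tilde X|\le F\delta\le a^{1+\beta}$. By Eq.~(\ref{mvn}), $\tilde X$ is Gaussian given $\cF_{t-\delta}$, with standard deviation $c\delta^H$. Its conditional density is constant near $z$ in the sense of $\approx$. Indeed, if its center is within $\ell\delta^H$ of $z$, the relative variation is $O(\ell a/\delta^H)$, and otherwise the density is negligible.

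Thus the averages $\Pb(X_t\in Q)/|Q|$ agree, in the sense of $\approx$, for all cubes $Q$ centered at $z$ with sides in $[a/2,a]$. The errors are summable along $a,a/2,a/4,\dots$, so these averages are locally bounded and converge locally uniformly. The limit is a density $P(z,t)$ of $X_t$ in $D$, and
\begin{equation}
P(z,t)\approx\Pb(X_t\in Q)/|Q| \label{interior}
\end{equation}
for the cube of side $a$. Each average is continuous in $(z,t)$, because $X$ has continuous paths and the faces of the cube carry no probability. Hence $P$ is continuous.

\emph{Density near the wall.} For small $r$ put
\[
R=r^{-\beta/H},\qquad \tau=r^{1/H},\qquad \delta=R\tau,\qquad \rho=\ell\delta^H=\ell r^{1-\beta}.
\]
Start $\hat X$ at time $t-\delta$, and let $I=\mathbf 1\{|X_{t-\delta}|\le C_0\rho\}$ with $C_0$ a large constant. By Lemma 4, outside a negligible event, two statements hold on $[t-\delta,t+\tau]$:
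\begin{itemize}
\item If $X$ comes within $\rho$ of $y$, then $I=1$.
\item If $I=1$, then $X$ and the increments of $L$ differ from their flat counterparts by at most $r^{1+\beta}=rR^{-H}$.
\end{itemize}

Apply Proposition 3 with $W_s=(B^1_t-B^1_{t-s\tau})/r$, $\cF=\cF_{t-\delta}$ and $y_0=(X^1_{t-\delta})^+/r$. Then
\[
\hat X^1_t=rY,\qquad \hat L_{t+\tau}-\hat L_t=r\Lambda .
\]
Given $\cF$, the tangential position $\hat X'_t$ is independent of $W$ and is Gaussian with standard deviation $c\delta^H$. As above, its conditional density $g$ satisfies $g(z')\approx g(0)$ for $|z'|\le\ell^4r$. For $d=1$, set $g=1$ and omit the tangential conditions. Define
\[
G(r)=\langle I\,q\,g(0)\rangle .
\]

Let $z=(xr,z')$ with $1/2\le x\le2$ and $|z'|\le r$. Let $Q$ be the cube centered at $z$ with side $a=rR^{-\eta_1}$, where $2\eta_1$ is the smaller of $H$ and the exponent $\eta$ in Eq.~(\ref{flat}). Then $\Pb(X_t\in Q)$ lies between the corresponding probabilities for $\hat X_t$, weighted by $I$, with the faces of $Q$ moved in or out by $rR^{-H}$. This holds up to negligible terms.

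Subtract the first relation in Eq.~(\ref{flat}) at the two faces normal to $e_1$. By the choice of $\eta_1$, the relative error of the difference is $O(R^{-\eta_1})$. Together with Eq.~(\ref{interior}) this gives
\begin{equation}
P(z,t)\approx\theta\,x^{\kappa}\,G(r)/r . \label{near}
\end{equation}
In particular, $U(r)=r^{-\kappa}P(re_1,t)$ satisfies
\[
U(r')\approx\theta r^{-\theta}G(r)\approx U(r)\qquad (r/2\le r'\le r).
\]
At a fixed small $r$, $U$ is bounded, since $G\le C\delta^{-H(d-1)}$. Summing the errors over dyadic scales shows that $U(r)$ converges uniformly to a bounded continuous function $U_0(y,t)$, with
\begin{equation}
U(r)\approx\theta r^{-\theta}G(r)\approx U_0(y,t). \label{limit}
\end{equation}

The same comparison bounds $\Pb(X_t\in\partial D,\ |X_t|\le r)$ by $Cr^{d-1}G(r)$ plus a negligible term, which is $O(r^{d-1+\theta})$. A bounded part of the wall is covered by $O(r^{1-d})$ such balls, so $\Pb(X_t\in\partial D)=0$. This completes the proof of (i).

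\emph{Pressure.} Let $\nu$ be the measure on $\partial D\times(0,\infty)$ defined by $\int\phi\,d\nu=\langle\int\phi(X_t,t)\,dL_t\rangle$. Put $a=\ell^3r$, and let $\nu_r$ be the mass of $\{z\in\partial D:|z|\le a\}\times[t,t+\tau]$.

Outside a negligible event, $B$ oscillates by at most $\ell r$ during $[t,t+\tau]$. Then a contact of $X$ with this patch, or a positive value of $\Lambda$, implies $Y\le\ell^2$. When $I=1$, the tangential position also stays within $2\ell r$ of $\hat X'_t$. The moment bound on $L$ allows us to discard negligible events. Up to negligible terms, $\nu_r$ therefore lies between the two quantities
\[
\Big\langle I\,\mathbf 1\{|\hat X'_t|\le a\pm3\ell r\}\,\big(r\Lambda\pm r^{1+\beta}\mathbf 1\{Y\le\ell^2\}\big)\Big\rangle .
\]
Let $v_a$ be the volume of the $(d-1)$-dimensional ball of radius $a$, with $v_a=1$ for $d=1$. By Eqs.~(\ref{flat}) and (\ref{limit}), and since $r^{1+\theta}=\tau$, both quantities equal
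\[
\tau\,v_a\,\big[U_0(y,t)/A_\alpha+o(1)\big].
\]
Integrate $\nu_r/(\tau v_a)$ against $\phi(y,t)\,dS(y)\,dt$. By Fubini's theorem, the result tends to $\int\phi\,d\nu$ as $r\to0$. Hence $\nu$ has the continuous density $\Pi=U_0/A_\alpha$, and Eq.~(\ref{limit}) is statement (iii).

\paragraph*{Positivity of the pressure.}

Fix $y$ and $t$. If $\Pi(y,t)$ vanished, Eq.~(\ref{limit}) would make $G(r)$ negligible. We rule this out by steering the particle toward $y$.

Let $J_j=[t-2^{-j},t-2^{-j-1}]$, and let $\chi_j$ be rescaled copies of one smooth step, rising from $0$ to $1$ within $J_j$. Put $r_j=\sum_{i>j}i2^{-iH}\asymp j2^{-jH}$. By (i) and path continuity, there is a closed ball $O\subset D$ with $\Pb(X_s\in O)>0$ for all $s$ close to $t$. Take $s=t-2^{-j_0}$ with $j_0$ large. We may assume that $2F2^{-j}\le r_j/10$ for $j\ge j_0$. We may also assume that $O$ is joined to $y+r_{j_0}n$ by a fixed curve, and that both $O$ and the curve keep a distance $r_{j_0}$ from the wall.

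Condition on $\cF_s$, with $X_s\in O$. For $p>j_0$, define a path $\pi_p$ that moves within $O$ and along this curve from $X_s$ to $y+r_{j_0}n$ during $J_{j_0}$, and then continues as
\[
\pi_p(u)=y+n\Big[r_{j_0}-\sum_{j_0<j\le p}j2^{-jH}\chi_j(u)\Big].
\]
During $J_j$ it keeps a distance $r_{\min(j,p)}$ from the wall, and it ends at $y+r_pn$.

Modify $\pi_p-X_s-m_s$ on $J_{j_0}$, by at most $r_{j_0}/10$ and independently of $p$, to obtain a smooth function $h_p$ that vanishes near $s$. By scaling, $\chi_j$ has Cameron--Martin norm $C2^{jH}$ for the process $N_s$ on $[s,t]$. The norm of $h_p$ is therefore at most $C_1+Cp^2$, where only $C_1$ depends on the past.

Consider the event that $|N_s(u)-N_s(t)|\le r_j/10$ on $J_j$ for every $j\ge j_0$. By the Borel--Cantelli lemma, $\sup_{J_j}|N_s(u)-N_s(t)|/r_j\to0$ almost surely. The event is thus a centered ball for a centered Gaussian measure on a separable Banach space, so it has positive probability. By the Khatri--\v Sid\'ak inequality, adding the condition $|N_s(t)|\le r_p/10$ leaves probability at least $c\,r_p^d$.

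The resulting event is symmetric, so translating it by $h_p$ reduces its probability by at most the factor $e^{-(C_1+Cp^2)^2/2}$. On the translated event,
\begin{equation}
|X_s+B_u-B_s-\pi_p(u)|\le\tfrac{3}{10}\,r_{\min(j,p)}\qquad\text{for }u\in J_j,\ j\ge j_0 . \label{tube}
\end{equation}
Restricting to pasts with $C_1$ bounded, we find that Eq.~(\ref{tube}) holds with probability at least $e^{-Cp^4}$.

To account for the force, set
\[
\tilde B=B+\sum_{j>j_0}\chi_j\int_{J_{j-1}}f_u\,du .
\]
On $J_j$ this differs from $B+\int_s^{\,\cdot} f$ by at most $2F2^{-j}\le r_j/10$. The coefficient of $\chi_j$ is known at the start of $J_j$. In terms of Eq.~(\ref{mvn}), the added term is therefore an adapted drift of $w$, with $L^2$ norm at most $C\sum_j2^{-j(1-H)}<\infty$. By Girsanov's theorem, there is a measure $\tilde\Pb$ with square-integrable density that agrees with $\Pb$ on $\cF_s$ and gives $\tilde B$ the conditional law of $B$. The Cauchy--Schwarz inequality gives $\Pb(\cdot)\ge c\,\tilde\Pb(\cdot)^2$. Hence Eq.~(\ref{tube}) also holds for $\tilde B$ with probability at least $e^{-Cp^4}$.

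On that event the particle never meets the wall during $[s,t]$, and $|X_t-y-r_pn|\le r_p/2$. Equation (\ref{near}) gives $G(r_p)\ge e^{-Cp^4}$ for large $p$. Since $p\asymp\ln(1/r_p)$, this is not negligible. Thus $\Pi(y,t)>0$, and the theorem is proved. $\square$

\paragraph*{Steady states.}

The theorem applies to every stationary adapted solution, with $P$ and $\Pi$ independent of time. In convex containers, a standard synchronization argument shows that such a solution exists and is reached.

\medskip\noindent\textbf{Corollary.} \emph{Let $D$ also be bounded and convex, and let $f=0$. There is a unique steady state, and $X_t$ converges to it in law from every initial condition. Its density obeys Eq.~(\ref{contact}) with a continuous, strictly positive pressure $\Pi(y)$.}

\medskip\noindent\emph{Proof.} In a convex domain, the solution depends continuously on the starting point and on the driving path. Also, the distance between two solutions with the same driving path never increases \cite{Tanaka}.

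Let $y$ be a point of $\overline D$ farthest from the origin, so that $2y\cdot(x-y)\le-|x-y|^2$ on $\overline D$. For the driving path $u\mapsto vuy$ with $v>0$, convexity gives $d|x-y|^2\le-v|x-y|^2du$. For large $v$, this path and all paths sufficiently close to it map $\overline D$ in unit time into a set of any prescribed small diameter.

FBM has full support and ergodic increments, so such stretches occur infinitely often in both time directions. The images at time $t$ of $\overline D$ started at time $s$ therefore shrink to a point as $s\to-\infty$. This point defines a stationary adapted solution, and its distance from any other solution tends to zero. The theorem applies to it. $\square$

\paragraph*{Discussion.}

Equation (\ref{contact}) separates the boundary layer into a universal profile $A_\alpha r^\kappa$ and one nonuniversal number at each point of the wall. Shape, curvature, force, initial condition and elapsed time all act through the pressure. The result has a simple heuristic reading. A visit to the layer of width $r$ lasts a time of order $r^{2/\alpha}$ and receives a push of order $r$. The probability in the layer, per unit area, is then of order $\Pi r^{2/\alpha-1}$. Proposition 3 is the precise statement that memory does not alter this proportion.

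Where the pressure is known, so is the amplitude. For the half-line of Ref.~\cite{WV}, $\Pi=HM_\alpha t^{H-1}$ and
\[
P(x,t)\simeq\theta c_\alpha\,t^{\alpha/2-1}x^{2/\alpha-2}.
\]
The leading term in this special case also follows from Eq.~(\ref{HN}) and the log-concavity of $\Psi$.

For a constant bias $v>0$ toward the wall, the stationary solution $\sup_{s\le t}[B_t-B_s-v(t-s)]$ has finite mean. Averaging Eq.~(\ref{sde}) then gives $\Pi=v$, so
\[
P(x)\simeq A_\alpha\,v\,x^{2/\alpha-2}.
\]
This proves the singularity reported in Ref.~\cite{WWV} and ties its amplitude to that of the unbiased problem, with no new constant.

In the force-free steady state of an interval or ball of radius $a$, symmetry and self-similarity give $\Pi\propto a^{-d-\kappa}$. Thus $P\simeq{\rm const}\times a^{-d}(r/a)^{\kappa}$, which is the form observed for intervals and disks in Ref.~\cite{VHS}. In a ring, the inner and outer walls have the same exponent, and the ratio of their amplitudes is the ratio of their pressures.

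The law also determines averages dominated by rare approaches to the wall. In a bounded container, integrating Eq.~(\ref{contact}) gives
\[
\big\langle e^{-\lambda\,{\rm dist}(X_t,\partial D)}\big\rangle\simeq A_\alpha\,\Gamma(\theta)\,\lambda^{-\theta}\int_{\partial D}\Pi(y,t)\,dS(y)\qquad(\lambda\to\infty).
\]
A strongly localized observable therefore measures the total normal force on the wall.

Some questions remain open. We have no closed form for $A_\alpha$ when $\alpha\ne1$, and we have not optimized $\eta$. Corners are not covered, and they do change the exponent, as the product form of the density in a rectangle shows \cite{VHS}. At every point of a smooth wall, however, the exponent is $2/\alpha-2$ and the amplitude is $A_\alpha$ times the pressure.

\end{document}
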